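\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Word maps on $\Sp_4$]{The general fibre of a word map\\ on the symplectic group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
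\keywords{Word map, general fibre, equidistribution, trace polynomial, avoided crossing, monodromy}
\subjclass[2020]{20G20, 20P05, 20F70}

\begin{document}

\begin{abstract}
We prove that if a non-trivial element $w$ of a free group is not a proper power, then the general fibre of the associated word map on $\Sp_4(\C)$ has at most two irreducible components. It is irreducible unless the function $\det(I+w)$ is a square. Since proper powers have at least four components, this characterizes them by a property of their word map on one fixed group.

As an application, we determine the limiting distribution of the values of $w$ in $\Sp_4(\F_q)$ in large characteristic. It is uniform, or else uniform on the half of the group where $\det(I+g)$ is a square. We do not decide whether the second alternative ever occurs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

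This paper studies the solutions of an equation $w(g_1,\ldots,g_r)=g$ in the group $\Sp_4$, when $g$ is a general element and $w$ is an arbitrary word that is not a proper power. The question is into how many irreducible pieces the set of solutions breaks, and the answer governs the distribution of the values of $w$ in the finite groups $\Sp_4(\F_q)$.

\subsection*{Word maps and their values}

An element $w$ of the free group of rank $r$ defines by substitution a map $G^r\to G$ for every group $G$. Borel \cite{Borel} proved that this map is dominant when $G$ is a connected semisimple algebraic group and $w\neq 1$. Larsen \cite{Larsen} showed that on finite simple groups of a fixed Lie type, its image then contains a positive proportion of the elements.

A finer property is \emph{almost uniformity}: the value of $w$ at a uniformly random tuple should be close, in total variation, to a uniformly random element. Shalev \cite{Shalev} asked which words have this property on finite simple groups. Proper powers do not, because a general element of a semisimple group has several roots of each order larger than one.

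Positive answers have been obtained for words of particular shapes. Garion and Shalev \cite{GS} treated the commutator, Larsen and Shalev \cite{LS} the words $x^my^n$, and Larsen, Shalev and Tiep \cite{LST} every product of two non-trivial words in disjoint sets of variables. The last paper also relates the question, in bounded rank, to the irreducibility of the general fibre of the word map.

The work closest to ours is that of Bandman and Kunyavski\u{\i} \cite{BK} on $\SL_2$. They express equidistribution through the trace polynomial $\Tr(w)$, which must not be \emph{composite}, that is, of the form $P(Q)$ with $P$ a polynomial in one variable of degree at least $2$. They verify this condition for several classes of words.

\subsection*{From $\SL_2$ to $\Sp_4$}

The group $\Sp_4$ contains $\SL_2\times\SL_2$. This gives at once the irreducibility of the general fibre for a word whose trace polynomial is not composite. If $\Tr(w)=P(Q)$ with $P$ of the largest possible degree $k$, the same observation only bounds the number of components by $k^2$, which is the right number for a $k$-th power of a generator.

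We make no assumption on the trace polynomial. Instead, we use the directions in $\Sp_4$ that are transverse to $\SL_2\times\SL_2$. When an eigenvalue of the first block of $w$ meets an eigenvalue of the second, a transverse perturbation may couple them. This is the avoided crossing of von Neumann and Wigner \cite{vNW}. Near infinity, the strength of the coupling is a Fourier coefficient of the sequence of letters of $w$. The principle is that of the inverse spectral theory of periodic operators \cite{Borg,Hochstadt}, where the closing of spectral gaps betrays a shorter period. A word that is not a power has no shorter period, so that many crossings are avoided, and each of them identifies some of the $k^2$ candidate components.

\subsection*{What is left open}

We expect the general fibre to be irreducible for every word that is not a proper power, and we fall short of proving this. Our argument eliminates every obstruction but one, namely that $\det(I+w)$ be the square of a polynomial. This happens when $w$ is a square. We know no other word for which it happens, but we cannot exclude that there is one.

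\subsection*{Structure of the paper}

Section \ref{sec:S} contains the statement of the main theorem and a summary of its proof. The four steps of the proof occupy Sections \ref{sec:1} to \ref{sec:4}. In Section \ref{sec:after}, we give a combinatorial condition that excludes the remaining obstruction, and we draw the consequences for finite fields.

\setcounter{section}{18}
\renewcommand*{\thesection}{\Alph{section}}

\section{Statement of the main result}\label{sec:S}

\subsection{Words}

Let $F$ be the free group on $x_1,\ldots,x_r$. We assume that $r\geq2$, which costs nothing since a word need not involve every generator. A \emph{letter} is a generator or the inverse of a generator.

We fix a word $w\neq1$. Conjugating $w$ does not affect the properties that we study, so we take it to be cyclically reduced and write
\[
w=\ell_1\cdots\ell_L,\qquad \ell_{i+1}\neq\ell_i^{-1}\quad\text{for all } i\in\Z/L\Z .
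\]
The word $w$ is a \emph{proper power} if $w=u^n$ for some $u\in F$ and $n\geq2$. Equivalently, the cyclic sequence $(\ell_i)$ has a period smaller than $L$.

\subsection{The group and its class functions}

Set $G=\Sp_4(\C)$. We identify a point of $G^r$ with a homomorphism $\rho:F\to G$, so that the word map is $\rho\mapsto\rho(w)$.

The eigenvalues of $g\in G$ have the form $\lambda_1^{\pm1},\lambda_2^{\pm1}$. We set $t_j=\lambda_j+\lambda_j^{-1}$ and
\[
a(g)=t_1+t_2,\qquad b(g)=t_1t_2 .
\]
The polynomial functions $a$ and $b$ generate the ring of class functions on $G$. We shall need the two identities
\begin{equation}\label{eq:ids}
\det(I+g)=4+2a+b,\qquad
\Delta:=a^2-4b=(t_1-t_2)^2=2\Tr(g^2)-\Tr(g)^2+8 .
\end{equation}
We use the same symbols $a,b,\Delta$ for the functions on $G^r$ obtained by taking $g=\rho(w)$, and we write $\det(I+w)$ for the function $\rho\mapsto\det(I+\rho(w))$.

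A property holds for the \emph{general fibre} of a morphism if it holds for the fibres over a dense Zariski open subset of the target.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $w\neq1$ be a word that is not a proper power. Then exactly one of the following statements holds.
\begin{enumerate}[\rm(i)]
\item The general fibre of the word map $\Sp_4(\C)^r\to\Sp_4(\C)$ is irreducible.
\item The function $\det(I+w)$ is a square in $\C[\Sp_4^r]$, and the general fibre has exactly two irreducible components.
\end{enumerate}
\end{theorem}

Let us make three comments.

\begin{enumerate}[$\bullet$]
\item A general element of $G$ has $n^2$ roots of order $n$. The general fibre of $u^n$ is therefore the disjoint union of $n^2$ non-empty fibres of $u$. Consequently, \emph{a non-trivial word is a proper power if and only if its general fibre on $\Sp_4(\C)$ has more than two components.}
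\item Statement (ii) forces $\Tr(w)+2$ to be a square on $\SL_2^r$. Proposition \ref{prop:parity} turns this into a parity condition on the subwords of $w$ of length two.
\item In either case, the values of $w$ fill at least half of $\Sp_4(\F_q)$, asymptotically as $q$ tends to infinity in large characteristic. See Corollary \ref{cor:finite}.
\end{enumerate}

\subsection{Structure of the proof}

\begin{enumerate}[$\bullet$]
\item In Section \ref{sec:1}, we identify the number of components with the degree of a field extension. We embed this extension in a field of rational functions of two variables by restricting to $\SL_2\times\SL_2$.
\item In Section \ref{sec:2}, we construct avoided crossings near infinity, and we deduce a symmetry of the functions that make up the extension. This is the only place where we use that $w$ is not a power.
\item In Section \ref{sec:3}, we propagate this symmetry by monodromy. We find that the extension is obtained by extracting a root of one value of the characteristic polynomial of $w$.
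\item In Section \ref{sec:4}, we restrict to the principal subgroup $\SL_2$ of $G$. This shows that the root can only be a square root of $\det(I+w)$.
\end{enumerate}

\setcounter{section}{0}
\renewcommand*{\thesection}{\arabic{section}}

\section{Step 1 --- Restriction to a product of two groups of rank one}\label{sec:1}

We use the following standard fact. If $Y\to Z$ is a dominant morphism of irreducible complex varieties, then the number of irreducible components of the general fibre is the degree over $\C(Z)$ of the algebraic closure of $\C(Z)$ in $\C(Y)$.

We also use repeatedly that if a connected algebraic group acts on an irreducible variety, then a function that is algebraic over the invariant functions is itself invariant. Indeed, the group permutes the finitely many roots of its equation.

\subsection{A family going to infinity}

Set $X=\SL_2(\C)^r$, and let $\tau$ be the function $\sigma\mapsto\Tr\,\sigma(w)$ on $X$. Let $e_+,e_-$ be the standard basis of $\C^2$, and set $E_+=\diag(1,0)$ and $E_-=\diag(0,1)$.

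Choose matrices $g_x,h_x\in\SL_2(\C)$ for each generator $x$, and define $\sigma_s\in X$, for $s\in\C^*$, by
\[
\sigma_s(x)=g_x\,\diag(s,s^{-1})\,h_x .
\]
For every letter $\ell$, the matrix $s^{-1}\sigma_s(\ell)$ converges as $s\to\infty$ to a matrix $\Pi_\ell$ of rank one, namely
\[
\Pi_x=g_xE_+h_x,\qquad \Pi_{x^{-1}}=h_x^{-1}E_-g_x^{-1}.
\]
With $v_x=g_xe_+$ and $v_{x^{-1}}=h_x^{-1}e_-$, the matrix $\Pi_\ell$ sends a vector $v$ to $\pm\det(v_{\ell^{-1}},v)\,v_\ell$. Hence $\tau(\sigma_s)$ is a Laurent polynomial in $s$ of the form
\begin{equation}\label{eq:lead}
\tau(\sigma_s)=Cs^L+O(s^{L-2}),\qquad
C=\Tr(\Pi_{\ell_1}\cdots\Pi_{\ell_L})=\pm\prod_{i\in\Z/L\Z}\det(v_{\ell_i^{-1}},v_{\ell_{i+1}}).
\end{equation}

The $2r$ non-zero vectors $v_\ell$ can be prescribed freely. From now on we take them pairwise independent. Since $w$ is cyclically reduced, we then have $C\neq0$. In particular, $\tau$ is not constant.

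\subsection{Decomposition of the trace polynomial}

\begin{lemma}\label{lem:Q}
The integral closure of $\C[\tau]$ in $\C[X]$ is a polynomial ring $\C[Q]$. The general fibre of $Q:X\to\C$ is irreducible.
\end{lemma}

\begin{proof}
The variety $X$ is normal. The integral closure is therefore the coordinate ring of a smooth affine curve, whose function field is the algebraic closure of $\C(\tau)$ in $\C(X)$. This curve is rational because it is dominated by the rational variety $X$. Its invertible functions are constant because those of $X$ are. It is thus an affine line. The last assertion holds because $\C(Q)$ is algebraically closed in $\C(X)$.
\end{proof}

We write $\tau=P(Q)$, and we denote by $k\geq1$ the degree of the polynomial $P$. By \eqref{eq:lead}, the Laurent polynomial $Q(\sigma_s)$ has degree $L/k$. In particular, $k$ divides $L$.

\subsection{The field that counts the components}

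We realize $G$ as the group preserving the form on $\C^2\otimes\C^2$ which is the tensor product of the determinant on the first factor and the standard symmetric form on the second. The map
\[
(M_1,M_2)\longmapsto M_1\otimes E_++M_2\otimes E_-
\]
embeds $\SL_2\times\SL_2$ in $G$, and hence $X\times X$ in $G^r$. We denote by $\tau_1,\tau_2$ and $Q_1,Q_2$ the functions $\tau$ and $Q$ of the two factors.

On $X\times X$ we have $a=\tau_1+\tau_2$ and $b=\tau_1\tau_2$. Thus $a$ and $b$ are algebraically independent on $X\times X$, and a fortiori on $G^r$. Set
\[
A=\C[a,b]\subset\C[G^r].
\]
Let $\widetilde A$ be the integral closure of $A$ in $\C[G^r]$, and let $K$ be its field of fractions. Since $G^r$ is normal, $K$ is the algebraic closure of $\C(a,b)$ in $\C(G^r)$.

\begin{proposition}\label{prop:step1}
The general fibre of the word map has $[K:\C(a,b)]$ irreducible components. Restriction to $X\times X$ is injective on $\widetilde A$, and it sends each $\phi\in\widetilde A$ to $\Phi(Q_1,Q_2)$ for some symmetric polynomial $\Phi$.
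\end{proposition}

\begin{proof}
The general fibre of $(a,b):G^r\to\C^2$ has $[K:\C(a,b)]$ components. Let $g\in G$ be regular semisimple, with centralizer the maximal torus $T$. The elements of $G$ with the same values of $a$ and $b$ as $g$ form its conjugacy class $G/T$. The fibre of $(a,b)$ on $G^r$ over these values is therefore $G\times^Tw^{-1}(g)$. As $G$ and $T$ are connected, it has as many components as $w^{-1}(g)$.

The kernel of the restriction is a prime ideal of $\widetilde A$ that meets $A$ in zero. It is zero because $\widetilde A$ is a domain integral over $A$.

By Lemma \ref{lem:Q}, the general fibre of $(Q_1,Q_2)$ is irreducible, so that $\C[Q_1,Q_2]$ is integrally closed in $\C[X\times X]$. This ring contains the restrictions of $a$ and $b$, hence that of $\phi$.

Finally, $\phi$ is invariant under conjugation by $G$. Conjugation by $I\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges the two factors of $X\times X$, and so $\Phi$ is symmetric.
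\end{proof}

\section{Step 2 --- Avoided crossings}\label{sec:2}

From here until the end of Section \ref{sec:4}, the word $w$ is not a proper power. We denote by $\mu_n$ the group of complex $n$-th roots of unity.

\subsection{The frequencies of a word}

Let us say that $\omega\in\mu_L$ is \emph{active} if there is a letter $\ell$ such that
\[
\sum_{i\,:\,\ell_i=\ell}\omega^i\neq0 .
\]

\begin{lemma}\label{lem:active}
The active roots generate $\mu_L$.
\end{lemma}

\begin{proof}
Suppose that they generate $\mu_{L'}$. By Fourier inversion, the indicator function of each set $\{i:\ell_i=\ell\}$ is a linear combination of the functions $i\mapsto\omega^{-i}$ with $\omega\in\mu_{L'}$. The sequence $(\ell_i)$ then has period $L'$, which forces $L'=L$.
\end{proof}

\subsection{Coupling the two blocks}

For $B\in\GL_2(\C)$, the matrix
\[
D(B)=E_+\otimes B+E_-\otimes{}^tB^{-1}
\]
belongs to $G$. Choose a complex number $\beta_\ell$ for each letter, and set
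\[
B_\ell=\begin{pmatrix}1&\epsilon\beta_\ell\\ \epsilon\beta_{\ell^{-1}}&y\end{pmatrix},
\qquad\text{so that}\quad B_{\ell^{-1}}={}^tB_\ell .
\]
For $s,y\in\C^*$ and $\epsilon$ small, we define a point $\rho_{s,y,\epsilon}$ of $G^r$ by giving its value on each generator:
\[
\rho_{s,y,\epsilon}(x)=(g_x\otimes I)\,D(sB_x)\,(h_x\otimes I).
\]
At $\epsilon=0$, this is the point $(\sigma_s,\sigma_{sy})$ of $X\times X$. Conjugation by $I\otimes\diag(1,-1)$ changes $\epsilon$ into $-\epsilon$.

\begin{lemma}\label{lem:crossing}
Let $\omega$ be active. The numbers $\beta_\ell$ can be chosen in such a way that the following holds. For every $s_0$ of large enough modulus, there is a number $y_0$, which tends to $\omega$ as $s_0\to\infty$, such that
\begin{enumerate}[\rm(a)]
\item $\tau(\sigma_{s_0})=\tau(\sigma_{s_0y_0})$;
\item the germ of $\Delta(\rho_{s,y,\epsilon})$ at $(s_0,y_0,0)$ is not the square of a holomorphic germ.
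\end{enumerate}
\end{lemma}

\begin{proof}
For every letter $\ell$, the matrix $s^{-1}\rho_{s,y,\epsilon}(\ell)$ is a polynomial in $s^{-2}$ with constant term $\Pi_\ell\otimes B_\ell$. By \eqref{eq:ids}, the function
\[
\mathcal D(s,y,\epsilon)=s^{-2L}\Delta(\rho_{s,y,\epsilon})
\]
is thus holomorphic near $(\infty,\omega,0)$. Put $B=B_{\ell_1}\cdots B_{\ell_L}$. The product of the matrices $\Pi_{\ell_i}$ has rank one and trace $C$, whence
\[
\mathcal D(\infty,y,\epsilon)=C^2\big(2\Tr(B^2)-\Tr(B)^2\big)=C^2\big((B_{11}-B_{22})^2+4B_{12}B_{21}\big).
\]
Up to terms of order $\epsilon^2$, the entries of $B$ are
\[
B_{11}=1,\qquad B_{22}=y^L,\qquad
B_{12}=\epsilon\sum_{i=1}^L\beta_{\ell_i}y^{L-i},\qquad
B_{21}=\epsilon\sum_{i=1}^L\beta_{\ell_i^{-1}}y^{i-1}.
\]
The expansion of $C^{-2}\mathcal D(\infty,y,\epsilon)$ at $(\omega,0)$ therefore begins with the quadratic form
\begin{equation}\label{eq:quad}
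L^2\omega^{-2}(y-\omega)^2+4\omega^{-1}\Big(\sum_i\beta_{\ell_i}\omega^{-i}\Big)\Big(\sum_i\beta_{\ell_i^{-1}}\omega^{i}\Big)\epsilon^2 .
\end{equation}

The two sums are linear forms in $(\beta_\ell)$. The second is non-zero because $\omega$ is active. So is the first, because its coefficients are the complex conjugates of those of the second, in another order. We choose the $\beta_\ell$ so that neither sum vanishes. Then \eqref{eq:quad} is non-degenerate.

We now move to finite values of $s$. At $\epsilon=0$, the function $\mathcal D$ is the square of
\[
s^{-L}\big(\tau(\sigma_s)-\tau(\sigma_{sy})\big)=C(1-y^L)+O(s^{-2}).
\]
For $s=s_0$ large, this expression has a simple zero $y_0$ close to $\omega$, which gives (a). Since $\mathcal D$ is even in $\epsilon$, the function $\mathcal D(s_0,\cdot,\cdot)$ vanishes at $(y_0,0)$ together with its gradient. Its Hessian there has rank $2$ by continuity. On the other hand, the Hessian of a square has rank at most $1$ at each of its zeros. This proves (b).
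\end{proof}

\subsection{A symmetry at infinity}

Near $q=\infty$, the polynomial $P(q)$ has a holomorphic $k$-th root $P^{1/k}(q)$ with a simple pole. Let $\mathfrak q$ be the inverse function of this root. It is defined for $|m|$ large and satisfies
\[
P(\mathfrak q(m))=m^k .
\]
Given $\phi\in\widetilde A$, with associated polynomial $\Phi$, we set
\[
\Psi(m_1,m_2)=\Phi\big(\mathfrak q(m_1),\mathfrak q(m_2)\big).
\]
This is a symmetric holomorphic function on a connected domain $\{|m_1|>R,\ |m_2|>R\}$.

\begin{proposition}\label{prop:step2}
For every $\phi\in\widetilde A$ and every $\xi\in\mu_k$,
\begin{equation}\label{eq:sym}
\Psi(\xi m_1,m_2)=\Psi(m_1,\xi m_2).
\end{equation}
\end{proposition}

\begin{proof}
The roots $\xi$ for which \eqref{eq:sym} holds form a group, and the map $\omega\mapsto\omega^{L/k}$ sends $\mu_L$ onto $\mu_k$. By Lemma \ref{lem:active}, it is enough to treat $\xi=\omega^{L/k}$ with $\omega$ active. Take $(s_0,y_0)$ as in Lemma \ref{lem:crossing}, with $s_0$ large, and set $t_0=\tau(\sigma_{s_0})$. Near $t_0$, the polynomial $P$ has $k$ holomorphic local inverses $q_0,\ldots,q_{k-1}$.

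Consider the polynomial in one indeterminate
\[
\mathcal N(Y)=\prod_{\alpha,\alpha'}\big(Y-\Phi(q_\alpha(t_1),q_{\alpha'}(t_2))\big).
\]
Its coefficients are symmetric functions of the roots of $P-t_1$, and also of those of $P-t_2$. They are thus polynomials in $t_1,t_2$. These polynomials are symmetric because $\Phi$ is, so we may regard $\mathcal N$ as an element of $A[Y]$. The element $\mathcal N(\phi)$ of $\widetilde A$ vanishes on $X\times X$. By Proposition \ref{prop:step1}, it is zero.

Let $\mathcal O$ be the ring of holomorphic germs in $(s,y,\epsilon)$ at $(s_0,y_0,0)$. We pull $a$, $b$, $\Delta$ and $\phi$ back to $\mathcal O$. This ring is factorial and $\Delta$ is not a square in it. Therefore
\[
\mathcal O'=\mathcal O[\delta]/(\delta^2-\Delta)
\]
is a domain. It is the local ring of the analytic hypersurface $\delta^2=\Delta$. On this hypersurface, the functions $t_\pm=(a\pm\delta)/2$ take the value $t_0$ at the base point, and their sum and product are $a$ and $b$.

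The equality $\mathcal N(\phi)=0$ is the vanishing of a product in the domain $\mathcal O'$. One of the germs $f(t_1,t_2)=\Phi(q_\alpha(t_1),q_{\alpha'}(t_2))$ must then satisfy $\phi=f(t_+,t_-)$. The automorphism $\delta\mapsto-\delta$ fixes $\phi$, so that
\[
\phi=f(t_+,t_-)=f(t_-,t_+).
\]
We restrict these equalities to the surface given by $\epsilon=0$ and $\delta=\tau_1-\tau_2$, on which $t_+=\tau_1$ and $t_-=\tau_2$. By \eqref{eq:lead}, the functions $\tau_1=\tau(\sigma_s)$ and $\tau_2=\tau(\sigma_{sy})$ are local coordinates on this surface. We conclude that
\begin{equation}\label{eq:local}
\Phi\big(Q(\sigma_s),Q(\sigma_{sy})\big)\ \text{ is, near $(s_0,y_0)$, a symmetric function of }(\tau_1,\tau_2).
\end{equation}

It remains to identify the branches that occur in \eqref{eq:local}. Set $m_s=P^{1/k}(Q(\sigma_s))$. Then $m_s^k=\tau(\sigma_s)$, and $m_s$ is asymptotic to a non-zero multiple of $s^{L/k}$. The ratio $m_{s_0y_0}/m_{s_0}$ is a $k$-th root of unity that tends to $\omega^{L/k}$. For $s_0$ large, it is equal to $\xi$.

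Let $m(t)$ be the branch of $t^{1/k}$ near $t_0$ with $m(t_0)=m_{s_0}$. The function in \eqref{eq:local} is $\Psi(m(\tau_1),\xi m(\tau_2))$. Hence
\[
\Psi(m_1,\xi m_2)=\Psi(m_2,\xi m_1)=\Psi(\xi m_1,m_2)
\]
for $m_1$ and $m_2$ near $m_{s_0}$. By analytic continuation, \eqref{eq:sym} holds everywhere.
\end{proof}

\section{Step 3 --- Monodromy}\label{sec:3}

The symmetry \eqref{eq:sym} relates two branches of an algebraic function of $(t_1,t_2)$. We now continue it along loops that move $t_1$ and leave $t_2$ fixed. It is convenient to do this in the language of Galois theory.

\subsection{The Galois group of the trace decomposition}

Fix a generator $\zeta$ of $\mu_k$, and put $t=m^k$. The roots of $P(q)=t$ are the functions
\[
q_\alpha=\mathfrak q(\zeta^\alpha m),\qquad\alpha\in\Z/k\Z .
\]
Let $E$ be the field that they generate over $\C(t)$, and let $\Gamma$ be its Galois group. We view $\Gamma$ as a group of permutations of $\Z/k\Z$. It contains the translation $\alpha\mapsto\alpha+1$, which is induced by $m\mapsto\zeta m$.

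Take two copies of this construction, with independent variables $m_1$ and $m_2$, and denote the roots by $q^{(1)}_\alpha$ and $q^{(2)}_\alpha$. The field that they generate is Galois over $\C(t_1,t_2)$, with group $\Gamma\times\Gamma$. We identify $Q_j$ with $q_0^{(j)}$, and hence $\tau_j$ with $t_j$. Through Proposition \ref{prop:step1}, the field $K$ becomes a subfield of $\C(Q_1,Q_2)$.

By Proposition \ref{prop:step2}, for $\phi\in\widetilde A$, the element $\Phi(q^{(1)}_\alpha,q^{(2)}_{\alpha'})$ depends only on $n=\alpha+\alpha'$. We denote it by $\Phi_n$. Let $d$ be the least positive integer such that
\[
\Phi_{n+d}=\Phi_n\qquad\text{for all $n\in\Z/k\Z$ and all $\phi\in\widetilde A$.}
\]
It divides $k$, and the common periods of these sequences are the multiples of $d$.

\begin{lemma}\label{lem:theta}
There is a surjective homomorphism $\theta:\Gamma\to\Z/d\Z$ such that $\gamma(\alpha)\equiv\alpha+\theta(\gamma)$ modulo $d$ for all $\gamma\in\Gamma$ and all $\alpha$. The subgroup of $\Gamma\times\Gamma$ that fixes $K$ pointwise is
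\begin{equation}\label{eq:stab}
\{(\gamma_1,\gamma_2):\theta(\gamma_1)+\theta(\gamma_2)=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply $(\gamma,1)$ to the equality $\Phi(q^{(1)}_{\alpha+1},q^{(2)}_{\alpha'})=\Phi(q^{(1)}_{\alpha},q^{(2)}_{\alpha'+1})$. The result is
\[
\Phi_{\gamma(\alpha+1)+\alpha'}=\Phi_{\gamma(\alpha)+1+\alpha'}
\]
for all $\alpha'$ and all $\phi$. Therefore $\gamma(\alpha+1)\equiv\gamma(\alpha)+1$ modulo $d$, and $\gamma$ acts modulo $d$ as a translation. This defines $\theta$. It is onto because $\Gamma$ contains $\alpha\mapsto\alpha+1$.

The pair $(\gamma_1,\gamma_2)$ sends $\phi=\Phi_0$ to $\Phi_n$, with $n=\gamma_1(0)+\gamma_2(0)$. If $\Phi_n=\Phi_0$ for all $\phi$, then applying the translations in $\Gamma\times\{1\}$ shows that $n$ is a common period. Thus the pair fixes $K$ pointwise if and only if $d$ divides $n$.
\end{proof}

\subsection{Extraction of a root}

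\begin{proposition}\label{prop:step3}
There exist $c\in\C$ and $\phi\in\C[G^r]$ such that
\[
\phi^d=c^2-ca+b\qquad\text{and}\qquad K=\C(a,b)(\phi).
\]
Moreover, $[K:\C(a,b)]=d$.
\end{proposition}

\begin{proof}
The stabilizer of $0$ in $\Gamma$ lies in the kernel of $\theta$. The fixed field of this kernel is therefore contained in $\C(q_0)$. It is a cyclic extension of $\C(t)$ of degree $d$, and by L\"uroth's theorem it has the form $\C(S)$.

The line with coordinate $q_0$ has a single point above $t=\infty$, hence so does the line with coordinate $S$. We choose $S$ to have its pole at this point. Then $S$ is a polynomial in $q_0$, and $t$ is a polynomial in $S$. The Galois group $\Z/d\Z$ acts faithfully on the $S$-line and fixes infinity, so it acts by rotations about a point. After an affine change of $S$, we have
\[
t=c+S^d,\qquad \gamma(S)=\eta^{\theta(\gamma)}S\quad\text{for all }\gamma\in\Gamma,
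\]
for some $c\in\C$ and some primitive $d$-th root of unity $\eta$.

Let $S_1$ and $S_2$ be the two copies of $S$. The stabilizer of $S_1S_2$ in $\Gamma\times\Gamma$ is the subgroup \eqref{eq:stab}. By the Galois correspondence,
\[
K(t_1-t_2)=\C(a,b,S_1S_2)(t_1-t_2).
\]
The automorphism of $\C(Q_1,Q_2)$ that exchanges $Q_1$ and $Q_2$ fixes $K$ and $\C(a,b,S_1S_2)$ pointwise. It changes the sign of $t_1-t_2$, whose square lies in both fields. Taking invariants, we obtain $K=\C(a,b,S_1S_2)$.

Let $\phi$ be the element of $K$ that corresponds to $S_1S_2$. Then
\[
\phi^d=(t_1-c)(t_2-c)=c^2-ca+b .
\]
In particular, $\phi$ is integral over $A$, so it is a regular function on the normal variety $G^r$. Finally, $c^2-ca+b$ is irreducible in $A$, and Eisenstein's criterion gives the degree.
\end{proof}

\section{Step 4 --- Determination of the root and completion of the proof}\label{sec:4}

We keep the numbers $c$ and $d$ of Proposition \ref{prop:step3}.

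\subsection{The principal subgroup}

\begin{lemma}\label{lem:principal}
If $d>1$, then $d=2$ and $c=\pm2$.
\end{lemma}

\begin{proof}
The third symmetric power of the standard representation of $\SL_2$ preserves a symplectic form. It defines a homomorphism $\SL_2\to G$, which sends an element with eigenvalues $\lambda^{\pm1}$ to one with eigenvalues $\lambda^{\pm1},\lambda^{\pm3}$. The pull-back of $c^2-ca+b$ to $X$ is thus $U(\tau)$, where
\[
U(t)=(t-c)(t^3-3t-c).
\]
The pull-back of $\phi$ is a $d$-th root of $U(\tau)$. It is integral over $\C[\tau]$, so it belongs to $\C[Q]$. Hence $U\circ P$ is the $d$-th power of a polynomial in one variable.

Let $c'$ be a root of $U$ whose multiplicity is not divisible by $d$. Then $P-c'$ has no simple root, and its roots account for at least $k/2$ zeros of $P'$, counted with multiplicity. Since $P'$ has degree $k-1$, there is at most one such $c'$.

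If $c\neq\pm2$, then $t^3-3t-c$ has three distinct roots, and at least two of them are simple roots of $U$. This is impossible for $d>1$. If $c=\pm2$, then $U(t)=(t-c)^2(t+c/2)^2$, and $d$ must divide $2$.
\end{proof}

\subsection{The neighbourhood of the trivial representation}

To exclude the value $c=2$, we use a classical fact: \emph{the ring of conjugation-equivariant polynomial maps $M_2(\C)^r\to M_2(\C)$ has no zero divisors.} Indeed, this ring is generated by the generic matrices and the traces of their products \cite{Procesi}, and it is contained in Amitsur's generic division algebra \cite{Amitsur}. Composing with the projection onto traceless matrices, we see that the equivariant polynomial maps $\mathfrak{sl}_2^r\to M_2(\C)$ also form a ring without zero divisors.

\begin{lemma}\label{lem:notsquare}
The function $\tau-2$ is not a square in $\C[X]$.
\end{lemma}

\begin{proof}
Suppose that $\tau-2=J^2$. The function $J$ is invariant under conjugation. For $Y=(Y_x)\in\mathfrak{sl}_2^r$, let $\sigma^{\epsilon}$ be the point of $X$ defined by $\sigma^\epsilon(x)=\exp(\epsilon Y_x)$. The word map on $X$ is not constant, so there are an integer $n\geq1$ and a non-zero equivariant polynomial map $Z$ such that
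\[
\sigma^\epsilon(w)=I+\epsilon^nZ(Y)+O(\epsilon^{n+1}).
\]
The left-hand side has determinant $1$, so $Z$ is traceless. Now
\[
J(\sigma^\epsilon)^2=-\det\big(\sigma^\epsilon(w)-I\big)=-\epsilon^{2n}\det Z(Y)+O(\epsilon^{2n+1}).
\]
The coefficient $J_n$ of $\epsilon^n$ in $J(\sigma^\epsilon)$ is therefore an invariant polynomial with $J_n^2=-\det Z$. The Cayley--Hamilton identity gives
\[
(Z-J_nI)(Z+J_nI)=0 .
\]
One of the two factors vanishes, so that $Z$ is scalar. Being traceless, it is zero, which is a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:step1} and \ref{prop:step3}, the general fibre has $d$ components. If $d=1$, then (i) holds.

Assume that $d>1$. By Lemma \ref{lem:principal}, we have $d=2$ and $c=\pm2$. If $c=2$, we restrict the equality $\phi^2=(\tau_1-2)(\tau_2-2)$ to $X\times\{\sigma\}$, where $\sigma$ is a point with $\tau(\sigma)\neq2$. This contradicts Lemma \ref{lem:notsquare}. Hence $c=-2$, and by \eqref{eq:ids},
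\[
\phi^2=4+2a+b=\det(I+w).
\]
Thus (ii) holds. The two statements are plainly incompatible.
\end{proof}

Note that conversely, if $\det(I+w)$ is a square, then its square root belongs to $K$ and not to $\C(a,b)$. This condition is therefore equivalent to (ii).

\section{Afterthoughts}\label{sec:after}

\subsection{A parity condition}

For two letters $\ell,\ell'$ with $\ell'\neq\ell^{-1}$, let $N(\ell,\ell')$ be the number of $i\in\Z/L\Z$ such that $(\ell_i,\ell_{i+1})$ equals $(\ell,\ell')$ or $(\ell'^{-1},\ell^{-1})$. These numbers are the multiplicities of the edges of the Whitehead graph of $w$.

\begin{proposition}\label{prop:parity}
If $\det(I+w)$ is a square on $\Sp_4^r$, then $\tau+2$ is a square on $\SL_2^r$, and all the numbers $N(\ell,\ell')$ are even.

In particular, if $w$ is not a proper power and one of these numbers is odd, then the general fibre of $w$ on $\Sp_4(\C)$ is irreducible. This applies whenever the exponent sum of some generator in $w$ is odd.
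\end{proposition}

\begin{proof}
On the product of $X$ with the trivial representation, $\det(I+w)=4(\tau+2)$. This proves the first assertion.

It follows that the leading coefficient $C$ in \eqref{eq:lead} is the square of a polynomial function of the matrices $g_x$ and $h_x$. Move these matrices along a holomorphic curve on which $\det(v_{\ell^{-1}},v_{\ell'})$ has a simple zero, at a point where no other pair of the vectors is dependent. By \eqref{eq:lead}, the function $C$ vanishes there to order $N(\ell,\ell')$. This number is therefore even.

Finally, the total number of occurrences of $x$ and $x^{-1}$ in $w$ is $\sum_{\ell'\neq x^{-1}}N(x,\ell')$. It has the same parity as the exponent sum of $x$.
\end{proof}

\subsection{Finite fields}

For an odd prime power $q$, let $\chi_q$ be the quadratic character of $\F_q$, extended by $\chi_q(0)=0$. Let $\mathbf P_{w,q}$ be the law of $w(g_1,\ldots,g_r)$, where $g_1,\ldots,g_r$ are independent and uniform in $\Sp_4(\F_q)$.

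\begin{corollary}\label{cor:finite}
Let $w\neq1$ be a word that is not a proper power. Set $f_q(g)=1$ in case {\rm(i)} of Theorem \ref{thm:main}, and $f_q(g)=1+\chi_q(\det(I+g))$ in case {\rm(ii)}. There are constants $p_w$ and $C_w$ such that, for every power $q$ of a prime $p>p_w$,
\[
\sum_{g\in\Sp_4(\F_q)}\Big|\mathbf P_{w,q}(g)-\frac{f_q(g)}{|\Sp_4(\F_q)|}\Big|\leq C_w\,q^{-1/2}.
\]
In particular, the proportion of elements of $\Sp_4(\F_q)$ that are values of $w$ is $1-O(q^{-1/2})$ in case {\rm(i)}, and $\frac12+O(q^{-1/2})$ in case {\rm(ii)}.
\end{corollary}

\begin{proof}
In case (i), set $\mathcal Y=\Sp_4$, and let $\pi:\Sp_4^r\to\mathcal Y$ be the word map.

In case (ii), the square root $\phi$ of $\det(I+w)$ is defined over $\Q$. Indeed, an automorphism of $\C$ sends it to $\pm\phi$, and its value at the trivial representation is $\pm4$. Set
\[
\mathcal Y=\{(g,y):g\in\Sp_4,\ y^2=\det(I+g)\},\qquad \pi=(w,\phi):\Sp_4^r\to\mathcal Y .
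\]
The variety $\mathcal Y$ is geometrically irreducible, because $4+2a+b$ is not the square of a class function on $G$. The morphism $\pi$ is therefore dominant. A general fibre of $w$ has two components and is the disjoint union of two non-empty fibres of $\pi$. Hence the general fibre of $\pi$ is irreducible.

In both cases, $\pi$ is defined over $\Z[1/N]$ for some even integer $N$, and its generic fibre is geometrically irreducible of dimension $10(r-1)$. Geometric irreducibility of fibres is a constructible condition \cite[9.7.7]{EGA}. After enlarging $N$, we thus find an open subscheme $\mathcal U$ of $\mathcal Y$, dense in each characteristic prime to $N$, over which all the fibres of $\pi$ are geometrically irreducible of this dimension.

By the Lang--Weil estimate \cite{LW}, each point of $\mathcal U(\F_q)$ has $q^{10(r-1)}(1+O(q^{-1/2}))$ rational preimages, with an implied constant depending only on $w$. The complement of $\mathcal U$ has $O(q^9)$ rational points, and its preimage has $O(q^{10r-1})$. To obtain the inequality, observe that $\mathcal Y$ has $f_q(g)$ rational points above $g$, and that $|\Sp_4(\F_q)|=q^{10}(1+O(q^{-1}))$.

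The inequality gives the lower bound on the proportion of values in both cases. In case (ii), every value $g$ of $w$ lifts to $\mathcal Y(\F_q)$. Since $\mathcal Y$ has $q^{10}(1+O(q^{-1/2}))$ rational points, and all but $O(q^9)$ of them come in pairs with the same image, the matching upper bound follows.
\end{proof}

\end{document}
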